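\documentclass[aps,prd,11pt,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rp}{r_{\mathrm p}}
\newcommand{\php}{\phi_{\mathrm p}}

\begin{document}

\title{Vector and tensor radiation from neutral matter around a bumblebee black hole at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the linearized equations of fixed norm bumblebee gravity for a neutral particle orbiting the black hole with a radial vector vacuum, in both parities and without expanding in the nonminimal coupling. A disformal change of variables separates the problem into linearized Einstein equations on Schwarzschild spacetime and anisotropic Maxwell equations. When the vacuum conditions hold outside the orbit, the particle acquires a time dependent charge and is joined to the hole by a radial segment carrying current and stress. We obtain exact mode amplitudes for bound geodesics, and the total weak field luminosity at infinity for every eccentricity $e<1$. The vector emission is dominated by a polar dipole. For small coupling and eccentricity its luminosity is $2\xi^2b^2\mu^2e^2v^{10}/(3\pi M^2)$, where $v=\sqrt{M/a}$. This is $32/v^2$ times the recently computed axial luminosity and has the post-Newtonian order of the quadrupole formula. At finite coupling the exponent $10$ becomes $7+\sqrt{1+8\gamma}$, where $\gamma^{-1/2}$ is the radial coordinate speed of vector waves. The vector flux into the hole starts at order $v^8$ and depends logarithmically on the size of the source. Circular orbits radiate exactly $(1+\xi b^2)^{-1/2}$ times the flux of general relativity. We also reconstruct the distant tidal field, which contains a breathing term fixed by boundary data.
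\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves test Lorentz symmetry through their generation as well as their propagation~\cite{Abbott2016,Abbott2017}. In bumblebee gravity the symmetry is broken by the vacuum value of a vector field coupled to the Ricci tensor~\cite{KosteleckySamuel,Kostelecky2004,Bluhm2008}. The static black hole of Casana et al.~\cite{Casana}, in which this vector is radial, is a natural setting for studying emission by an orbiting body.

The vacuum perturbations of this solution were decoupled by Liu et al.~\cite{Liu}, who found two gravitational and two vector master equations. Yu et al.~\cite{Yu} derived the quadratic action and stability conditions, allowing the vector norm to fluctuate. Neither work includes an orbiting source. The orbital waveforms of Refs.~\cite{Shi,Long} were obtained by applying the quadrupole formula of general relativity to the modified geodesics.

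The closest earlier work is that of Ara\'ujo Filho~\cite{Araujo}, who showed that neutral matter excites the vector field through the curvature it produces. At lowest order in the coupling $\xi$, the eccentricity $e$ and the velocity $v$, he obtained the axial dipole strain and luminosity
\begin{equation}
h^{\rm ax}_{\hat r\hat\phi}=\frac{\xi^2b^2\mu ev^3}{8\pi R}\sin\theta\cos[\Omega(t-R)],\qquad
P^{\rm ax}=\frac{\xi^2b^2\mu^2e^2v^{12}}{48\pi M^2}.
\label{eq:previous}
\end{equation}
That paper left open the source at finite coupling, the polar sector and the remaining fluxes.

Here we determine these contributions. We derive sourced master equations for both vector and both tensor polarizations, exact in the coupling and valid in the strong field. For a weak field orbit of any eccentricity, the luminosity at infinity is the sum of Eqs.~\eqref{eq:PB} and \eqref{eq:PT}. Its vector part is led by a polar dipole, to which Eq.~\eqref{eq:previous} is a correction of relative order $v^2$. We then compute the flux into the hole, Eq.~\eqref{eq:PH}, and the full $1/R$ tidal field, Eq.~\eqref{eq:strain}.

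Three assumptions define the problem. The norm of the vector is fixed by a Lagrange multiplier. The multiplier vanishes outside the orbit, as in the vacuum equations used in Refs.~\cite{Liu,Araujo}. The master variables contain only ingoing waves at $r=2M$ and only outgoing waves at infinity. As in Ref.~\cite{Araujo}, this is an exterior problem, since the background vector has no smooth extension through the bifurcation surface~\cite{GuoFan}.

\section{Bumblebee gravity with matter in the Einstein frame}

\subsection{Action, background and orbit}

With signature $(-,+,+,+)$, $c=1$ and $\kappa=8\pi G$, the action is
\begin{equation}
S=\int\dd^4x\sqrt{-g}\left[\frac{R+\xi B^\mu B^\nu R_{\mu\nu}}{2\kappa}-\frac14F_{\mu\nu}F^{\mu\nu}-\lambda\,(B_\mu B^\mu-b^2)\right]-\mu\int\dd\tau ,
\label{eq:action}
\end{equation}
where $F=\dd B$ and $\tau$ is the proper time of $g_{\mu\nu}$. We define
\begin{equation}
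\ell=\xi b^2,\qquad q=1+\ell,\qquad \alpha_B=\frac{\xi^2b^2}{\kappa},\qquad \gamma=q-\frac{\alpha_B}{2},
\end{equation}
and assume $q>0$ and $\gamma>0$. The background is~\cite{Casana}
\begin{equation}
\dd s^2=-f\dd t^2+\frac qf\dd r^2+r^2\dd\Omega^2,\qquad B=b\sqrt{q/f}\,\dd r,\qquad f=1-\frac{2M}r .
\label{eq:background}
\end{equation}

We work to first order in $\mu$. The particle follows a bound equatorial geodesic $r=\rp(t)$, $\phi=\php(t)$, with
\begin{equation}
U^t=\frac Ef,\qquad U^\phi=\frac{\mathcal L}{r^2},\qquad q\,(U^r)^2=E^2-f\left(1+\frac{\mathcal L^2}{r^2}\right).
\label{eq:geodesic}
\end{equation}
Its field has frequencies $\omega=m\Omega_\phi+k\Omega_r$, with $m,k\in\mathbb Z$. For eccentric orbits we take the generic case of irrational $\Omega_\phi/\Omega_r$, and we omit the static mode $m=k=0$. A dot means $\dd/\dd t$, and $\langle\cdot\rangle$ is the long time average.

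\subsection{Disformal change of variables}

On the constraint surface, introduce
\begin{equation}
s_\mu=\frac{B_\mu}{b\sqrt q},\qquad g_{\mu\nu}=\tilde g_{\mu\nu}+\ell\,s_\mu s_\nu .
\label{eq:map}
\end{equation}
This is the spacelike version of a redefinition used in Einstein-aether theory~\cite{Barbero,Foster}. For $F=0$ it is known to generate bumblebee vacua from Ricci flat metrics~\cite{Poulis,Ovcharenko}. The map is algebraic and invertible, and
\begin{equation}
\tilde g^{\mu\nu}=g^{\mu\nu}+\xi B^\mu B^\nu,\qquad \sqrt{-g}=\sqrt q\sqrt{-\tilde g},\qquad \tilde g^{\mu\nu}s_\mu s_\nu=1 .
\end{equation}
From now on indices are moved with $\tilde g$, except in Appendix~\ref{app:identity}.

Write $F_{\mu\nu}=F^\perp_{\mu\nu}+2s_{[\mu}F^\parallel_{\nu]}$, with $F^\parallel_\nu=s^\mu F_{\mu\nu}$. The Maxwell invariant in Eq.~\eqref{eq:action} equals $F_\perp^2+2F_\parallel^2/q$. Appendix~\ref{app:identity} shows that the curvature terms satisfy
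\begin{equation}
\tilde g^{\mu\nu}R_{\mu\nu}=\tilde R+\frac{\ell^2}{4qb^2}F_\perp^2+\text{divergence}.
\label{eq:identity}
\end{equation}
The coefficient of $F_\perp^2$ in the Lagrangian is therefore $-1/4+\alpha_B/(8q)=-\gamma/(4q)$. Imposing the constraint with a new multiplier $\Lambda$, we obtain the equivalent action
\begin{equation}
S=\int\dd^4x\sqrt{-\tilde g}\left[\frac{\tilde R}{2\tilde\kappa}-\frac{F_{\mu\nu}H^{\mu\nu}}{4\sqrt q}-\frac\Lambda2(s_\mu s^\mu-1)\right]-\mu\int\dd\tau ,
\label{eq:einstein}
\end{equation}
where
\begin{equation}
\tilde\kappa=8\pi\tilde G=\frac{\kappa}{\sqrt q},\qquad H_{\mu\nu}=\gamma F^\perp_{\mu\nu}+2s_{[\mu}F^\parallel_{\nu]} .
\end{equation}
No approximation has been made. The particle and the detector still couple to $g_{\mu\nu}$. Neither the redefinition nor the discarded divergence changes a time averaged Noether flux, so energy fluxes can be computed from Eq.~\eqref{eq:einstein}.

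\subsection{Linearized equations}

In the background, $\tilde g$ is the Schwarzschild metric of mass $M$, $s=\dd r/\sqrt f$, and $F=\Lambda=0$. Let $h=\delta\tilde g$ and $\beta=\delta B$, and define
\begin{equation}
w=s_\mu U^\mu=\frac{U^r}{\sqrt f},\qquad \rho=\frac{\mu}{U^tr^2}\,\delta(r-\rp)\,\delta_\Omega ,
\end{equation}
where $\delta_\Omega$ is the delta function on the unit sphere at the particle's direction. The worldline action varies by $\mu\int\dd\tau\,(\frac12U^\mu U^\nu\delta\tilde g_{\mu\nu}+\ell wU^\nu\delta s_\nu)$. Terms quadratic in $F$ drop out at linear order, leaving
\begin{align}
\delta\tilde G^{\mu\nu}[h]&=\tilde\kappa\,T^{\mu\nu}, & T^{\mu\nu}&=\rho U^\mu U^\nu+\Lambda s^\mu s^\nu,
\label{eq:lin-einstein}\\
\tilde\nabla_\mu H^{\mu\nu}&=-j^\nu, & b\,j^\nu&=\ell\rho wU^\nu-\Lambda s^\nu,
\label{eq:lin-maxwell}\\
s^\mu\beta_\mu&=\tfrac12b\sqrt q\,h_{\mu\nu}s^\mu s^\nu .
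\label{eq:constraint}
\end{align}
Equation~\eqref{eq:constraint} places no restriction on $h$ or $F$. Given any potential $A$ of $F$, it is solved by $\beta=A+\dd\Phi$ through one radial integration for $\Phi$.

\section{Conserved sources and the radial segment}

Since $\tilde\nabla_\mu(\rho U^\mu)=0$, conservation of $j^\nu$ requires
\begin{equation}
\tilde\nabla_\mu(\Lambda s^\mu)=\ell\rho\,\frac{\dd w}{\dd\tau},\qquad\text{that is,}\qquad
\partial_r\bigl(r^2\sqrt f\,\Lambda\bigr)=\ell\mu\dot w\,\delta(r-\rp)\,\delta_\Omega .
\label{eq:conservation}
\end{equation}
The same condition makes $T^{\mu\nu}$ conserved. Indeed, $s$ is closed and has unit norm, so $s^\mu\tilde\nabla_\mu s^\nu=0$. The geodesic equation of $g=\tilde g+\ell ss$ reads $U^\mu\tilde\nabla_\mu U^\nu=-\ell s^\nu\,\dd w/\dd\tau$. Hence $\tilde\nabla_\mu T^{\mu\nu}=s^\nu[\tilde\nabla_\mu(\Lambda s^\mu)-\ell\rho\,\dd w/\dd\tau]=0$.

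Equation~\eqref{eq:conservation} forces $\Lambda$ to jump at the particle whenever $\ell\dot w\neq0$. Away from the matter, the two multipliers are related by (Appendix~\ref{app:identity})
\begin{equation}
4b^2q^{3/2}\lambda=(2+3\ell-2\alpha_B)\,\Lambda .
\label{eq:multipliers}
\end{equation}
We impose $\Lambda=0$ for $r>\rp$. This gives $\lambda=0$ outside the orbit, and it is the only choice that does so unless $2+3\ell=2\alpha_B$. Then
\begin{equation}
\Lambda=-\frac{\ell\mu\dot w}{r^2\sqrt f}\,\Theta(\rp-r)\,\delta_\Omega .
\label{eq:Lambda}
\end{equation}
In terms of the induced charge
\begin{equation}
Q(t)=\xi b\mu\,w(t),
\end{equation}
the current is
\begin{equation}
r^2j^t=Q\,\delta(r-\rp)\,\delta_\Omega,\qquad
r^2j^r=\delta_\Omega\,\partial_t\bigl[Q\,\Theta(\rp-r)\bigr],\qquad
j^\phi=\dot\phi_{\mathrm p}\,j^t .
\label{eq:current}
\end{equation}
The neutral particle thus acts as a charge proportional to its radial velocity. A current $\dot Q$ along the segment $2M<r<\rp$ supplies this charge. The stress on the same segment accounts for the difference between the geodesics of $g$ and of $\tilde g$.

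\section{Master equations and exact radiative amplitudes}

\subsection{Vector sector}

Let $Y$ denote the orthonormal harmonic $Y_{Lm}$, and put $n_L=L(L+1)$. The vector harmonics $Y_A=\partial_AY$ and $S_A=(-\partial_\phi Y/\sin\theta,\ \sin\theta\,\partial_\theta Y)$ both have squared norm $n_L$. The monopole does not radiate. For $L\geq1$ we write
\begin{equation}
\text{axial:}\quad A_A=u\,S_A,\qquad\quad
\text{polar:}\quad F_{rt}=\frac{\psi}{r^2}Y,\quad F_{tA}=\mathcal E\,Y_A,\quad F_{rA}=\mathcal B\,Y_A .
\end{equation}
Components of $H$ with a radial index equal those of $F$, and the others carry a factor $\gamma$. In the polar sector, the $t$ and $r$ components of Eq.~\eqref{eq:lin-maxwell} and the identity $\dd F=0$ give
\begin{equation}
\gamma n_L\mathcal E=f\bigl(r^2j^t_{Lm}-\partial_r\psi\bigr),\qquad
n_Lf\mathcal B=-\partial_t\psi-r^2j^r_{Lm},\qquad
\partial_t\mathcal B-\partial_r\mathcal E=\frac{\psi}{r^2},
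\label{eq:first-order}
\end{equation}
where $j^a_{Lm}=\int j^aY^*\dd\Omega$. The angular equation follows from these and current conservation. Eliminating $\mathcal E$ and $\mathcal B$, and separately projecting Eq.~\eqref{eq:lin-maxwell} on $S_A$, we find
\begin{align}
\Bigl[\partial_*^2-\gamma\partial_t^2-\frac{\gamma fn_L}{r^2}\Bigr]\psi
&=\gamma\,\partial_t\bigl(r^2j^r_{Lm}\bigr)+\partial_*\bigl(fr^2j^t_{Lm}\bigr),
\label{eq:polar}\\
\Bigl[\partial_*^2-\gamma\partial_t^2-\frac{\gamma fn_L}{r^2}\Bigr]u
&=-\frac{f}{n_L}\,Q\,\dot\phi_{\mathrm p}\,S_\phi^*\,\delta(r-\rp).
\label{eq:axial}
\end{align}
Here $\partial_*=f\partial_r$ is the derivative along the tortoise coordinate $r_*$. Conjugated harmonics in sources are evaluated at the particle.

For time dependence $\ee^{-i\omega t}$, choose homogeneous solutions with $X^{\rm in}\to\ee^{-i\sqrt\gamma\omega r_*}$ at $r=2M$ and $X^{\rm up}\to\ee^{i\sqrt\gamma\omega r_*}$ at infinity. Let $W=X^{\rm in}\partial_*X^{\rm up}-X^{\rm up}\partial_*X^{\rm in}$. A source $\mathcal S$ produces the wave amplitudes
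\begin{equation}
Z=\frac1W\Bigl\langle\ee^{i\omega t}\int X\,\mathcal S\,\dd r_*\Bigr\rangle ,
\label{eq:green}
\end{equation}
where $X=X^{\rm in}$ gives $Z^\infty$ and $X=X^{\rm up}$ gives $Z^H$.

The polar source tends to a constant $\mathcal S_H$ as $r_*\to-\infty$, so the integral along the segment needs a definition. We use
\begin{equation}
I(r)=\frac1{\gamma\omega^2}\left[\gamma n_L\int_{2M}^r\frac{X}{r'^2}\,\dd r'-\partial_*X\right].
\label{eq:I}
\end{equation}
The radial equation gives $\partial_*I=X$. Near $r=2M$ we have $I\to-\partial_*X/(\gamma\omega^2)$, so variation of parameters with this primitive yields
\begin{equation}
\psi\to\frac{\mathcal S_H}{\gamma\omega^2}+Z^H\ee^{-i\sqrt\gamma\omega r_*} .
\label{eq:near-horizon}
\end{equation}
No wave leaves the hole, as required. Since $\mathcal S_H=-i\gamma\omega r^2j^r_{Lm}$, the constant cancels the current in the second of Eqs.~\eqref{eq:first-order}. Thus $\mathcal E$ and $f\mathcal B$ become pure ingoing waves.

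Inserting Eq.~\eqref{eq:current} and integrating by parts in $r_*$ and $t$, we obtain
\begin{align}
Z_{\rm pol}&=-\frac1W\Bigl\langle Q\,Y^*\ee^{i\omega t}\bigl[\partial_*X+\gamma\omega(\omega-m\dot\phi_{\mathrm p})\,I\bigr]_{r=\rp}\Bigr\rangle ,
\label{eq:Zpol}\\
Z_{\rm ax}&=-\frac1{n_LW}\Bigl\langle Q\,\dot\phi_{\mathrm p}\,S_\phi^*\,\ee^{i\omega t}X(\rp)\Bigr\rangle .
\label{eq:Zax}
\end{align}
The outward Poynting flux of Eq.~\eqref{eq:einstein} is $-q^{-1/2}\int r^2H^{rA}F_{tA}\,\dd\Omega$. It equals $-q^{-1/2}n_L\partial_tu\,\partial_*u$ for a real axial mode and $-q^{-1/2}n_Lf\mathcal E\mathcal B$ for a real polar mode. At the two boundaries $\partial_*=\mp\sqrt\gamma\,\partial_t$ on the waves, and hence
\begin{equation}
P_B^{\infty,H}=\frac1{\sqrt q}\sum_{L\ge1}\sum_{m,k}\omega^2\left[\frac{|Z_{\rm pol}^{\infty,H}|^2}{\sqrt\gamma\,n_L}+\sqrt\gamma\,n_L|Z_{\rm ax}^{\infty,H}|^2\right].
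\label{eq:vector-flux}
\end{equation}
The sum includes both signs of $\omega$.

\subsection{Tensor sector}

Equation~\eqref{eq:lin-einstein} is the perturbation problem of general relativity with a conserved source. The functions $\Psi_{\rm even}$ and $\Psi_{\rm odd}$ of Martel and Poisson~\cite{MartelPoisson} therefore obey the Zerilli and Regge--Wheeler equations, with the sources quoted in Appendix~\ref{app:source}. The particle enters through $\rho U^\mu U^\nu$, with $U^\mu$ taken from Eq.~\eqref{eq:geodesic}. The segment has no odd parity projection. To the even parity equation it adds
\begin{equation}
\mathcal S_{\rm seg}=-\frac{2\tilde\kappa\,\ell\mu\dot w\,Y^*\sqrt f}{D_Lr+6M}\left[\Theta(\rp-r)+\frac{2rf}{n_L}\delta(r-\rp)\right],\qquad D_L=n_L-2 .
\label{eq:segment}
\end{equation}
The factor $\sqrt f$ makes Eq.~\eqref{eq:green}, now formed with the gravitational homogeneous solutions, converge at the horizon. The wave fluxes are~\cite{MartelPoisson}
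\begin{equation}
P_T^{\infty,H}=\frac1{8\tilde\kappa}\sum_{L\ge2}\sum_{m,k}n_LD_L\,\omega^2\Bigl(|Z^{\infty,H}_{\rm even}|^2+|Z^{\infty,H}_{\rm odd}|^2\Bigr).
\label{eq:tensor-flux}
\end{equation}

\subsection{Circular orbits}

A circular orbit has $w=0$, so $\Lambda=0$ and $j^\nu=0$. It emits no vector waves at any coupling. Its four-velocity does not depend on $q$, and $T^{\mu\nu}$ is that of the same orbit in general relativity. The amplitudes are proportional to $\tilde\kappa$, and Eq.~\eqref{eq:tensor-flux} gives
\begin{equation}
\Psi=\frac{\Psi_{\rm GR}}{\sqrt{1+\ell}},\qquad P^{\infty,H}=\frac{P_{\rm GR}^{\infty,H}}{\sqrt{1+\ell}}
\label{eq:circular}
\end{equation}
at fixed $G$, $M$, $\mu$ and orbital radius. These relations are exact in $v$ and in the coupling.

\section{Luminosity of an orbit of arbitrary eccentricity}

\subsection{Weak field orbit and matching}
\label{sec:matching}

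Let $\rp=p/(1+e\cos\chi)$ with $p=a(1-e^2)$, and set $v^2=M/a$ and $\Omega^2=M/a^3$. We expand each mode for $v\to0$ at fixed $e<1$ and fixed couplings, using the standard matching of near and wave zones~\cite{SasakiTagoshi}. Up to relative corrections of order $v^2$, Eq.~\eqref{eq:geodesic} describes a Kepler orbit in the time $t/\sqrt q$, with
\begin{equation}
\php=\sqrt q\,\chi,\qquad \Omega_\phi=\Omega,\qquad \Omega_r=\Omega/\sqrt q,\qquad Q=\xi b\mu\,\dot r_{\mathrm p}.
\end{equation}

In the near zone the radial equation reduces to $\partial_r(f\partial_rX)=\gamma n_LX/r^2$. For $r\gg M$ its solutions behave as $r^{\nu_L+1}$ and $r^{-\nu_L}$, where
\begin{equation}
\nu_L=\tfrac12\bigl(\sqrt{1+4\gamma n_L}-1\bigr).
\end{equation}
The static solution with $X(2M)=1$ obeys $\partial_*X=\gamma n_L\int_{2M}^rX\,\dd r'/r'^2>0$, so it contains the growing power. It matches to $zj_{\nu_L}(z)$, with $z=\sqrt\gamma\,\omega r$. The outgoing solution is $i^{\nu_L+1}zh^{(1)}_{\nu_L}(z)$, and the Wronskian of this pair is $i^{\nu_L+2}\sqrt\gamma\,\omega$. On the orbit, up to a propagation phase,
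\begin{equation}
\frac{X^{\rm in}}W=-c_L(-i\sqrt\gamma\,\omega)^{\nu_L}r^{\nu_L+1}\bigl[1+O(v^2)\bigr],\qquad
c_L=\frac{\sqrt\pi}{2^{\nu_L+1}\Gamma(\nu_L+\frac32)} .
\label{eq:matching}
\end{equation}

\subsection{Vector multipoles}

Normalize $X^{\rm in}\simeq r^{\nu_L+1}$ for the moment. The primitive $I(\rp)$ is $O(a^{\nu_L+2})$, plus a term $O(M^{\nu_L+1}/\omega)$ from the neighborhood of the horizon. In Eq.~\eqref{eq:Zpol} these are smaller than $\partial_*X$ by $v^2$ and $v^{3+2\nu_L}$, respectively. The leading amplitudes are therefore
\begin{align}
Z^\infty_{\rm pol}&=(\nu_L+1)\,c_L(-i\sqrt\gamma\,\omega)^{\nu_L}\bigl\langle Q\,\rp^{\nu_L}Y^*\ee^{i\omega t}\bigr\rangle ,
\label{eq:Zpol-weak}\\
Z^\infty_{\rm ax}&=\frac{c_L}{n_L}(-i\sqrt\gamma\,\omega)^{\nu_L}\bigl\langle Q\,\rp^{\nu_L+1}\dot\phi_{\mathrm p}S_\phi^*\ee^{i\omega t}\bigr\rangle .
\label{eq:Zax-weak}
\end{align}
Since $Q=O(v)$ and $M\omega=O(v^3)$, the polar and axial fluxes of order $L$ scale as $v^{8+2\nu_L}$ and $v^{10+2\nu_L}$. The exponent $\nu_L$ increases with $L$, so the polar dipole dominates at every coupling.

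Put $\nu=\nu_1$, and let $\eta$ be the eccentric anomaly, so that $\rp=a(1-e\cos\eta)$ and $\Omega_rt=\eta-e\sin\eta$. The dipole source has the Fourier series
\begin{gather}
Q\,\rp^\nu\,\ee^{i\php}=\xi b\mu\,a^{\nu+1}\Omega_r\sum_kd_k\,\ee^{i(k+\sqrt q)\Omega_rt},\\
d_k=\frac e{2\pi}\int_0^{2\pi}\dd\eta\,\sin\eta\,(1-e\cos\eta)^\nu\,\ee^{i\sqrt q\,\chi-i(k+\sqrt q)(\eta-e\sin\eta)} .
\end{gather}
The $d_k$ decay exponentially because the orbit is analytic. The addition theorem supplies a factor $3/(4\pi)$ in the sum over $m$. Equation~\eqref{eq:vector-flux} then gives the total vector luminosity
\begin{equation}
P_B^\infty=\frac{3(\nu+1)^2c_1^2\,\gamma^{\nu-1/2}}{8\pi q^{\nu+5/2}}\,\frac{\xi^2b^2\mu^2}{M^2}\;v^{8+2\nu}\sum_{k\in\mathbb Z}\bigl|k+\sqrt q\bigr|^{2+2\nu}|d_k|^2\;\bigl[1+O(v^\delta)\bigr],
\label{eq:PB}
\end{equation}
where $\delta=\min(2,\,2\nu_2-2\nu_1)$ and $8+2\nu=7+\sqrt{1+8\gamma}$. The sum is positive for every $0<e<1$, because the dipole source is not constant. For small $e$, the leading coefficients are $d_{\pm1}=\mp ie/2$, and the sum reduces to $\frac14e^2\bigl[(\sqrt q+1)^{2+2\nu}+|\sqrt q-1|^{2+2\nu}\bigr]$.

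\subsection{Closed forms at lowest order in the coupling}

At lowest order in $\xi$ we set $q=\gamma=\nu=1$ and $c_1=1/3$ in the coefficients, which requires $|\gamma-1|\ln(1/v)\ll1$. The polar dipole flux becomes $\langle|\ddot{\bm d}|^2\rangle/(6\pi)$, with $\bm d=Q\,\bm x_{\mathrm p}$. The axial dipole flux becomes $\mathcal L^2\langle\ddot Q^2\rangle/(24\pi)$. With the averages of Appendix~\ref{app:averages},
\begin{align}
P^\infty_{{\rm pol},1}&=\frac{2\xi^2b^2\mu^2v^{10}}{3\pi M^2}\,\frac{e^2}{(1-e^2)^{7/2}}\left(1+\frac{85}{32}e^2+\frac{21}{64}e^4\right),
\label{eq:Ppol}\\
P^\infty_{{\rm ax},1}&=\frac{\xi^2b^2\mu^2v^{12}}{48\pi M^2}\,\frac{e^2}{(1-e^2)^{9/2}}\left(1+\frac{39}{4}e^2+\frac{79}{8}e^4+\frac{45}{64}e^6\right).
\label{eq:Pax}
\end{align}
For $e\to0$, Eq.~\eqref{eq:Pax} reproduces Eq.~\eqref{eq:previous}. In the same limit,
\begin{equation}
\frac{P^\infty_{{\rm pol},1}}{P^\infty_{{\rm ax},1}}=\frac{32}{v^2},\qquad
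\frac{P_B^\infty}{P_{\rm GR}^{\rm circ}}=\frac56\,\alpha_Be^2,\qquad
P_{\rm GR}^{\rm circ}=\frac{32G\mu^2v^{10}}{5M^2}.
\end{equation}
The first ratio is $800$ at $v=0.2$. The second shows that vector emission has no velocity suppression relative to the quadrupole formula.

These two fluxes also apply to a smooth symmetry breaking potential $V$. At first order in $\xi$, the current derived for that case in Ref.~\cite{Araujo} is Eq.~\eqref{eq:lin-maxwell} with $\Lambda=b^2(2\,\delta V'-\xi\rho/2)$. Conservation and $\delta V'=0$ outside the orbit again give Eq.~\eqref{eq:current}.

\subsection{Tensor quadrupole}

For gravitational modes, Eq.~\eqref{eq:matching} holds with $\gamma=1$. The component $T^{tt}$ gives (Appendix~\ref{app:source})
\begin{equation}
Z_{\rm even}^\infty=\frac{2\tilde\kappa\mu\,(-i\omega)^L}{L(L-1)(2L+1)!!}\bigl\langle\rp^LY^*\ee^{i\omega t}\bigr\rangle .
\label{eq:Zeven}
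\end{equation}
The particle's spatial stresses are smaller by $v^2$. The integral of Eq.~\eqref{eq:segment} against $r^{L+1}$ is of order $\tilde\kappa\ell\mu\dot w\,a^{L+1}$, which is smaller by $\ell a\dot w=O(\ell v^2)$. Odd parity amplitudes carry an additional power of $v$.

The $L=2$ even mode therefore dominates. Equation~\eqref{eq:tensor-flux} reduces to $\frac15\tilde G\langle\dddot I_{ij}\dddot I_{ij}\rangle$, where $I_{ij}$ is the traceless part of $\mu x_{\mathrm p}^ix_{\mathrm p}^j$. Appendix~\ref{app:averages} gives
\begin{gather}
P_T^\infty=\frac{32G\mu^2v^{10}}{5M^2}\,\frac{\mathcal T(e,\ell)}{q^{7/2}(1-e^2)^{7/2}}\bigl[1+O(v^2)\bigr],
\label{eq:PT}\\
\mathcal T=\frac{e^2}{24}+\frac{e^4}{96}+q\left[q^2+\Bigl(3+10\ell+\frac{15}2\ell^2\Bigr)e^2+\frac38\bigl(1+10\ell+15\ell^2\bigr)e^4+\frac5{16}\ell^2e^6\right].
\nonumber
\end{gather}
At $\ell=0$ this is the formula of Peters and Mathews~\cite{PetersMathews}. At $e=0$ it agrees with Eq.~\eqref{eq:circular}.

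For $e>0$ we have $P_B^\infty/P_T^\infty\propto\alpha_Bv^{2\nu-2}$, and $\nu-1$ has the sign of $\gamma-1=\ell\,[1-\xi/(2\kappa)]$. Sufficiently wide eccentric orbits thus radiate mainly vector waves if $\xi<0$ or $\xi>2\kappa$, and mainly tensor waves if $0<\xi<2\kappa$. At $\xi=2\kappa$ the ratio tends to a constant. When $|\gamma-1|$ is small, this dependence on $v$ is very slow.

\section{Energy absorbed at the inner boundary}

As $M\omega\to0$, the ratio $X^{\rm up}/W$ tends to the decaying static solution $X_0$. The Wronskian normalizes it by $\partial_*X_0=1$ at $r=2M$. On the orbit, $X_0=O(Mv^{2\nu_L})$ and $\partial_*X_0=O(v^{2+2\nu_L})$. Integrating the static equation in Eq.~\eqref{eq:I} gives
\begin{equation}
\frac{\gamma\omega^2I}{W}\longrightarrow(\partial_*X_0-1)-\partial_*X_0=-1 .
\end{equation}
The term containing $I$ now dominates Eq.~\eqref{eq:Zpol}. Using $\partial_t(Y^*\ee^{i\omega t})=i(\omega-m\dot\phi_{\mathrm p})Y^*\ee^{i\omega t}$, we find
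\begin{equation}
\omega Z^H_{\rm pol}\simeq\bigl\langle Q\,(\omega-m\dot\phi_{\mathrm p})Y^*\ee^{i\omega t}\bigr\rangle=i\bigl\langle\dot Q\,Y^*\ee^{i\omega t}\bigr\rangle .
\end{equation}
We sum over $k$ with Parseval's identity, noting that the static term vanishes because $\langle\dot Q\rangle=0$. The addition theorem then gives the leading flux in each multipole,
\begin{equation}
P^H_{B,L}=\frac{2L+1}{4\pi L(L+1)}\,\frac{\langle\dot Q^2\rangle}{\sqrt{q\gamma}},\qquad
\langle\dot Q^2\rangle=\frac{\xi^2b^2\mu^2v^8}{2q^2M^2}\,\frac{e^2(1+\frac34e^2)}{(1-e^2)^{5/2}} .
\label{eq:PH}
\end{equation}
This is one post-Newtonian order lower than the quadrupole formula. By Eq.~\eqref{eq:Zax}, the axial flux is smaller by $v^{6+4\nu_L}$. In the tensor sector, Eq.~\eqref{eq:segment} gives $Z^H=O(\tilde\kappa\ell\mu M\dot w)$, and hence a flux of order $v^{14}$ per multipole.

Equation~\eqref{eq:PH} has the form of Joule heating by the current $\dot Q$ entering a resistive sphere at one point. It is the analogue of the horizon resistance found by Znajek and Damour~\cite{Znajek,Damour}. As for any point contact on a conducting sheet, the sum over $L$ diverges logarithmically. All terms in Eq.~\eqref{eq:vector-flux} are nonnegative, so $P_B^H/v^8$ has no finite limit for an eccentric point particle.

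A source of finite angular size $\vartheta$ gives a finite coefficient. For an explicit example, distribute the mass $\mu$ over rotated copies of the geodesic, weighted by the heat kernel on $SO(3)$. This is a collisionless cloud that solves the matter equations. By linearity and rotational symmetry, each amplitude is multiplied by $\exp(-n_L\vartheta^2/2)$. Taking $v\to0$ at fixed small $\vartheta$,
\begin{equation}
P_B^H=\frac{\langle\dot Q^2\rangle}{4\pi\sqrt{q\gamma}}\sum_{L\ge1}\frac{2L+1}{n_L}\,\ee^{-n_L\vartheta^2}
=\frac{\langle\dot Q^2\rangle}{2\pi\sqrt{q\gamma}}\left[\ln\frac1\vartheta+O(1)\right].
\end{equation}
The leading fluxes at infinity change only by a relative amount of order $\vartheta^2$.

\section{Tidal field at large distance}

\subsection{Reconstruction of the physical metric}

A detector responds to
\begin{equation}
\delta g_{\mu\nu}=h_{\mu\nu}+\frac{2\ell}{b\sqrt q}\,s_{(\mu}\beta_{\nu)} .
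\label{eq:physical}
\end{equation}
Outside the orbit, the oscillating part of $h$ with $L\le1$ is pure gauge. For $L\ge2$ we use the radiation gauge of Ref.~\cite{MartelPoisson}. In that gauge $h_{t\mu}=0$, $h_{rr}=O(r^{-3})$, $h_{rA}=O(r^{-1})$, and $h_{AB}\simeq r\sum(\Psi_{\rm even}Y_{AB}+\Psi_{\rm odd}X_{AB})$, where $Y_{AB}$ and $X_{AB}$ are the traceless tensor harmonics.

For the vector, choose the purely outgoing potential with $A_r=0$. Equations~\eqref{eq:first-order} give $A_t=O(r^{-2})$ and $A_A\simeq\sum[uS_A+\psi Y_A/(\sqrt\gamma\,n_L)]$. The constraint~\eqref{eq:constraint} then gives
\begin{equation}
\beta=A+\dd\Phi,\qquad \Phi=b\sqrt q\,\zeta(t,\theta,\phi)+O(r^{-2}),
\end{equation}
where $\zeta$ is an integration function.

This function contributes $2\ell s_{(\mu}\partial_{\nu)}\zeta$ to Eq.~\eqref{eq:physical}. Adding the Lie derivative of the background~\eqref{eq:background} along $-(\ell/q)\zeta s^\mu$ converts the contribution into $-(\ell/q)\zeta\sqrt f\,(-f'\dd t^2+2r\,\dd\Omega^2)$. All orthonormal time components of $\delta g$ are now $O(R^{-2})$ at the observer's radius $R$. The background curvature is also $O(R^{-2})$. The radiative tide is therefore $\delta R_{\hat0\hat i\hat0\hat j}=-\frac12\partial_t^2\delta g_{\hat i\hat j}+O(R^{-2})$, with
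\begin{equation}
\begin{aligned}
\delta g_{\hat r\hat A}&=\frac{\ell}{bqR}\sum_{Lm}\left[u\,S_{\hat A}+\frac{\psi}{\sqrt\gamma\,n_L}Y_{\hat A}\right],\\
\delta g_{\hat A\hat B}&=\frac1R\sum_{Lm}\bigl[\Psi_{\rm even}Y_{\hat A\hat B}+\Psi_{\rm odd}X_{\hat A\hat B}\bigr]-\frac{2\ell\,\zeta}{qR}\,\delta_{\hat A\hat B}.
\end{aligned}
\label{eq:strain}
\end{equation}
The vector terms depend on $t-\sqrt\gamma\,r_*$ and the tensor terms on $t-r_*$. There is no longitudinal strain at order $1/R$.

\subsection{The polar dipole strain}

At lowest order in the coupling, Eq.~\eqref{eq:Zpol-weak} reads $\psi_{1m}=\frac23\partial_t(Q\rp Y_{1m}^*)$. The addition theorem gives, for any eccentricity,
\begin{equation}
\delta g_{\hat r\hat A}=\frac{\xi^2b^2\mu}{4\pi R}\;\bm e_{\hat A}\cdot\frac{\dd}{\dd t}\bigl(\dot r_{\mathrm p}\,\bm x_{\mathrm p}\bigr)\Big|_{t-R}.
\end{equation}
For small $e$, with $\varphi=2\Omega(t-R)-\phi$,
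\begin{equation}
\bigl(\delta g_{\hat r\hat\theta},\ \delta g_{\hat r\hat\phi}\bigr)=\frac{\xi^2b^2\mu\,ev^2}{4\pi R}\,\bigl(\cos\theta\cos\varphi,\ \sin\varphi\bigr).
\end{equation}
The amplitude is $2/v$ times that in Eq.~\eqref{eq:previous}. The leading vector signal has frequency $2\Omega$. It is circularly polarized on the orbital axis, where the axial dipole vanishes.

\subsection{The breathing term}

The term in $\zeta$ carries no energy to infinity and is not retarded. The field equations leave $\zeta$ free, but they relate it to the field near the hole. We evaluate this relation for the polar dipole of a circular orbit of radius $r_0$.

In the gauge $h_{AB}=h_{tA}=h_{rA}=0$, the dipole solution of Eq.~\eqref{eq:lin-einstein} vanishes for $r<r_0$ and is pure gauge for $r>r_0$~\cite{Zerilli,DetweilerPoisson}. Its radial component is
\begin{equation}
fh_{rr}=\frac{6\tilde G\mu E\,(r_0-2M)}{(r-2M)^2}\,\mathcal C\;\Theta(r-r_0),\qquad \mathcal C=\sin\theta\cos(\phi-\Omega t).
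\end{equation}
Let $\Xi$ be the gauge vector for $r>r_0$. The conditions $h_{AB}=h_{rA}=0$ imply $\Xi^r\propto1/f$. The relation $fh_{rr}=2\sqrt f\,\partial_r(\Xi^r/\sqrt f)$ then fixes $\Xi^r=-\tilde G\mu E(r_0-2M)\,\mathcal C/(Mf)$.

Since $F=0$, we can write $\beta=b\sqrt q\,\dd\sigma$, and Eq.~\eqref{eq:constraint} becomes $2\sqrt f\,\partial_r\sigma=fh_{rr}$. Thus $\sigma=\zeta_{\rm in}(t,\theta,\phi)$ inside the orbit and $\sigma=\Xi^r/\sqrt f+\zeta$ outside. Continuity at $r_0$, with $E=f(r_0)/\sqrt{1-3M/r_0}$, gives the exact relation
\begin{equation}
(\zeta-\zeta_{\rm in})_{L=1}=\frac{\tilde G\mu\,r_0}{M}\sqrt{\frac{r_0-2M}{r_0-3M}}\;\sin\theta\cos(\phi-\Omega t).
\label{eq:breathing}
\end{equation}

The two functions cannot both vanish. If the vector field remains centered on the hole, then $\zeta_{\rm in}=0$, and the distant field follows the recoil of the hole instantaneously. The observer sees a breathing strain of amplitude $2|\ell|\tilde G\mu/(qv^2R)$ for small $v$, which is first order in the coupling. If one requires a retarded signal, then $\zeta=0$, and the perturbation appears inside the orbit. There $\delta g_{tt}/g_{tt}$ grows as $f^{-1/2}$ toward $r=2M$. None of the wave amplitudes or fluxes above depends on this choice.

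\section{Relation to earlier perturbation and waveform calculations}

Without sources, Eqs.~\eqref{eq:polar} and \eqref{eq:axial} are the vector master equations of Ref.~\cite{Liu}. That work also found the Schwarzschild form of the tensor equations and the integration function represented here by $\zeta$. The axial part of the linearized map~\eqref{eq:map} is the shift that diagonalizes the quadratic action in Ref.~\cite{Yu}. The coefficients of that action agree with the factors $\sqrt q$ and $1/\sqrt q$ in Eq.~\eqref{eq:einstein}, which provides a check of our flux normalization.

The induced current at first order in $\xi$, its radial conservation equation and the axial tidal reconstruction are due to Ref.~\cite{Araujo}. For $q=\gamma=1$ and small $e$, Eq.~\eqref{eq:Zax-weak} gives
\begin{equation}
Z^\infty_{10,\Omega}=-\frac{\xi b\mu e}{12}\sqrt{\frac3{4\pi}}\,v^3,\qquad
Z^\infty_{21,2\Omega}=-\frac{i\xi b\mu e}{45}\sqrt{\frac{15}{8\pi}}\,v^4 ,
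\end{equation}
which are the two amplitudes computed there. The suppression by $e^2v^2$ relative to general relativity found in that paper applies to the axial sector. For the total vector luminosity at the same coupling order, the factor $v^2$ is absent.

Long et al.~\cite{Long} evaluated the ordinary quadrupole formula on the geodesics~\eqref{eq:geodesic} as a phenomenological model. Their leading energy flux is $\sqrt q$ times Eq.~\eqref{eq:PT}. The field equations thus confirm its dependence on eccentricity for the tensor part and correct its normalization. They also add the vector fluxes~\eqref{eq:PB} and \eqref{eq:PH}. These depend on $\alpha_B=\ell\xi/\kappa$, whereas the geodesics depend only on $\ell$.

\section{Concluding remarks}

We reduced the sourced perturbation problem to four master equations with explicit sources at finite coupling. Circular orbits radiate as in general relativity with $G$ replaced by $G/\sqrt{1+\ell}$. Eccentric orbits also emit vector waves, led by a polar dipole whose post-Newtonian order depends on the coupling. For small coupling this dipole enters at the order of the quadrupole formula, and absorption by the hole enters one order earlier.

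The polar results assume that the multiplier vanishes outside the orbit. At finite coupling they also assume a fixed norm, and a smooth potential would require including the norm fluctuation studied in Ref.~\cite{Yu}. We have computed wave fluxes but have not derived the orbital evolution. That step needs the size of the secondary, which enters the horizon flux, and an inner condition on $\zeta$, which fixes the work exchanged at the foot of the segment.

\appendix

\section{Curvature identity and relation between the multipliers}
\label{app:identity}

In this appendix indices are moved with $g$, except on $s^\mu$. Put $N_\mu=B_\mu/b$, so that $\tilde g_{\mu\nu}=g_{\mu\nu}-(\ell/q)N_\mu N_\nu$. Decompose
\begin{equation}
\nabla_\mu N_\nu=K_{\mu\nu}+\varpi_{\mu\nu}+N_\mu\mathsf a_\nu ,
\end{equation}
where $K$ is symmetric, $\varpi$ is antisymmetric, and $K$, $\varpi$ and $\mathsf a$ are orthogonal to $N$. Then $F^\perp=2b\varpi$ and $F^\parallel=b\sqrt q\,\mathsf a$. The difference of the connections is
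\begin{equation}
C^\alpha{}_{\mu\nu}=\tilde g^{\alpha\lambda}\bigl(\nabla_{(\mu}\tilde g_{\nu)\lambda}-\tfrac12\nabla_\lambda\tilde g_{\mu\nu}\bigr)
=-\frac\ell q\bigl(qN^\alpha K_{\mu\nu}+N_\nu\varpi_\mu{}^\alpha+N_\mu\varpi_\nu{}^\alpha+N_\mu N_\nu\mathsf a^\alpha\bigr).
\end{equation}
It satisfies $C^\alpha{}_{\alpha\nu}=0$, and hence
\begin{equation}
R_{\mu\nu}=\tilde R_{\mu\nu}-\tilde\nabla_\alpha C^\alpha{}_{\mu\nu}-C^\alpha{}_{\mu\beta}C^\beta{}_{\nu\alpha}.
\label{eq:ricci}
\end{equation}
Contract the product $CC$ with $\tilde g^{\mu\nu}=(g^{\mu\nu}-N^\mu N^\nu)+qN^\mu N^\nu$. The first part gives a multiple of $K_{\mu\nu}\varpi^{\mu\nu}=0$. The second gives $q(\ell/q)^2\varpi_\beta{}^\alpha\varpi_\alpha{}^\beta=-(\ell^2/q)\varpi_{\mu\nu}\varpi^{\mu\nu}$. This proves Eq.~\eqref{eq:identity}.

The vector equation of the action~\eqref{eq:action} is $\nabla_\mu F^{\mu\nu}=2\lambda B^\nu-(\xi/\kappa)B_\mu R^{\mu\nu}$. Contract it with $B_\nu$, and contract Eq.~\eqref{eq:ricci} with $N^\mu N^\nu$. At linear order,
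\begin{equation}
2b^2\lambda=-b^2\nabla_\mu\mathsf a^\mu+\frac\ell\kappa R_{\mu\nu}N^\mu N^\nu,\qquad
qR_{\mu\nu}N^\mu N^\nu=\tilde R_{\mu\nu}s^\mu s^\nu+\ell\,\nabla_\mu\mathsf a^\mu .
\end{equation}
Equations~\eqref{eq:lin-einstein} and \eqref{eq:lin-maxwell} give $\tilde R_{\mu\nu}s^\mu s^\nu=\frac12\tilde\kappa[\Lambda+\rho+(2+\ell)\rho w^2]$ and $b^2\sqrt q\,\nabla_\mu\mathsf a^\mu=\ell\rho w^2-\Lambda$. Therefore
\begin{equation}
2b^2q^{3/2}\lambda=(q-\alpha_B)(\Lambda-\ell\rho w^2)+\frac\ell2\bigl[\Lambda+\rho+(2+\ell)\rho w^2\bigr].
\end{equation}
For $\rho=0$ this is Eq.~\eqref{eq:multipliers}. For circular motion it gives $\lambda=\xi\rho/(4q^{3/2})$, which extends the response $\xi\rho/4$ of Ref.~\cite{Araujo} to finite coupling.

\section{Gravitational source terms}
\label{app:source}

For a conserved stress tensor and $L\ge2$, Ref.~\cite{MartelPoisson} defines
\begin{equation}
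\begin{aligned}
\mathcal Q^{ab}&=\tilde\kappa\int T^{ab}Y^*\dd\Omega, &
\mathcal Q^a&=\frac{2\tilde\kappa r^2}{n_L}\int T^{aB}Y_B^*\dd\Omega, &
\mathcal P^a&=\frac{2\tilde\kappa r^2}{n_L}\int T^{aB}S_B^*\dd\Omega,\\
\mathcal Q^\flat&=\tilde\kappa r^2\!\int T^{AB}\Omega_{AB}Y^*\dd\Omega, &
\mathcal Q^\sharp&=\frac{4\tilde\kappa r^4}{n_LD_L}\int T^{AB}Y_{AB}^*\dd\Omega, &
\mathcal Q&=\tilde g_{ab}\mathcal Q^{ab},
\end{aligned}
\end{equation}
where $a,b\in\{t,r\}$ and we have restored the gravitational constant. The master equations are $(\partial_*^2-\partial_t^2-V)\Psi=\mathcal S$, with $V$ the Zerilli or Regge--Wheeler potential. With $x=M/r$ and $\Sigma=D_L+6x$, Eqs.~(4.27) and (5.16) of that reference state
\begin{align}
\frac{\mathcal S_{\rm even}}f={}&\frac{4\mathcal Q^r}\Sigma-\frac{\mathcal Q^\sharp}r+\frac2{n_L\Sigma}\Bigl\{-2r^2f\partial_r\mathcal Q+\frac{24M}\Sigma\mathcal Q^{rr}+2rf\mathcal Q^\flat\nonumber\\
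&\qquad+\frac r\Sigma\bigl[D_L(D_L-2)+12(D_L-3)x+84x^2\bigr]\mathcal Q\Bigr\},\\
\frac{\mathcal S_{\rm odd}}f={}&-\frac{2r}{D_L}\,\varepsilon^{ab}\tilde\nabla_a\mathcal P_b,\qquad \varepsilon_{tr}=1 .
\end{align}

The segment has only $\mathcal Q^{rr}=f\mathcal Q$, with $\mathcal Q=-\tilde\kappa\ell\mu\dot wY^*\Theta(\rp-r)/(r^2\sqrt f)$. For $r<\rp$ we have $-2r^2f\partial_r\mathcal Q=(4-6x)r\mathcal Q$. The braces then equal
\begin{equation}
\frac{r\mathcal Q}\Sigma\bigl[(4-6x)\Sigma+24x(1-2x)+D_L(D_L-2)+12(D_L-3)x+84x^2\bigr]=n_L\,r\mathcal Q .
\end{equation}
Including the derivative of the step function gives Eq.~\eqref{eq:segment}.

For a slowly moving particle, the leading projection is $-\mathcal Q\simeq\mathcal Q^{tt}\simeq\tilde\kappa\mu Y^*\delta(r-\rp)/r^2$. Integration by parts gives
\begin{equation}
\int r^{L+1}\mathcal S_{\rm even}\,\dd r=-\frac{2(2L+4+D_L)}{n_LD_L}\,\tilde\kappa\mu\,\rp^LY^*=-\frac{2\tilde\kappa\mu\,\rp^LY^*}{L(L-1)} .
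\end{equation}
Together with Eq.~\eqref{eq:matching}, this yields Eq.~\eqref{eq:Zeven}.

\section{Orbital averages}
\label{app:averages}

Measure lengths in units of $p$ and times in units of $\sqrt{p^3/M}$, and put $y=1+e\cos\chi$. On the weak field orbit, $\rp=1/y$ and $\mathsf D\equiv\sqrt q\,\dd/\dd t=y^2\dd/\dd\chi$. Time averages are $\langle A\rangle=(1-e^2)^{3/2}\,\overline{A/y^2}$, where the bar denotes the mean over $\chi$. Direct differentiation gives
\begin{gather}
\mathsf D\rp=e\sin\chi,\qquad \mathsf D^2\rp=ey^2\cos\chi,\qquad \mathsf D^3\rp=-ey^3(3y-2)\sin\chi,\\
\mathsf D^2\bigl(\ee^{i\chi}\rp\mathsf D\rp\bigr)=ey^2\ee^{i\chi}\bigl[2iy\cos\chi-(1+y)\sin\chi\bigr],\\
\mathsf D^3\bigl(\rp^2\bigr)=-2ey^2\sin\chi,\qquad
\mathsf D^3\bigl(\rp^2\ee^{2i\php}\bigr)=-2y^2\ee^{2i\php}\bigl[e\sin\chi+4i\sqrt q\,y(1+\ell y)\bigr].
\end{gather}
Equations~\eqref{eq:Ppol}, \eqref{eq:Pax} and \eqref{eq:PH} follow, respectively, from
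\begin{align}
\overline{4y^4\cos^2\chi+y^2(1+y)^2\sin^2\chi}&=4+\tfrac{85}8e^2+\tfrac{21}{16}e^4,\\
\overline{y^4(3y-2)^2\sin^2\chi}&=\tfrac12+\tfrac{39}8e^2+\tfrac{79}{16}e^4+\tfrac{45}{128}e^6,\\
\overline{y^2\cos^2\chi}&=\tfrac12+\tfrac38e^2 .
\end{align}
For the quadrupole, $q^3\dddot I_{ij}\dddot I_{ij}/\mu^2=\frac12|\mathsf D^3(\rp^2\ee^{2i\php})|^2+\frac16[\mathsf D^3(\rp^2)]^2$. Hence
\begin{equation}
\mathcal T=\overline{\tfrac1{12}e^2y^2\sin^2\chi+q\,y^4(1+\ell y)^2},
\end{equation}
which expands to the polynomial below Eq.~\eqref{eq:PT}.

\end{document}
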